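\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eproof}{\mbox{}\hfill\rule{7pt}{7pt}\medskip}

\begin{document}
\title{When to arrive at a queue: monotonicity of delay and the uniqueness of
equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Customers who choose when to join a first-come first-served queue typically
randomize their arrival times. The equilibrium is known to be unique in several
models with identical customers in continuous time. Uniqueness has remained open
when admission is restricted to time slots, and when customers differ in their
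preferences over time. We settle both cases for a single server and costs that
are linear in the wait. The key step is to prove that the expected waiting time
is a monotone operator of the arrival distribution, for all service time and
population distributions with finite means. We deduce that there is exactly one
symmetric equilibrium arrival distribution for arbitrary continuous private
schedule costs and any compact set of admission times from the opening onward.
Queueing before the opening is also covered under a mild condition. This solves
a problem posed by Sakuma, Masuyama and Fukuda. From the opening onward,
no-regret learning approaches the equilibrium. We also prove that the expected
wait is convex in the arrival distribution. As a result, a manager who admits no
one before the opening can make every equilibrium socially optimal with one
time-dependent fee.
\end{abstract}

\section{Introduction}

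The customers of a walk-in clinic, a passport office or a check-in counter
decide for themselves when to show up. Each has a preferred hour, but the wait
at that hour depends on when the others come. A crowd that arrives at a
predictable time invites others to come just before it, so the equilibrium is
typically in mixed strategies. A manager who wants to forecast the load, or to
compare two admission policies, needs to know that this equilibrium is
determined by the data of the problem. We prove that it is for a broad class of
single-server queues.

The stochastic version of this game was introduced by Glazer and Hassin (1983).
Uniqueness has since been proved one model at a time, for identical customers in
continuous time. The usual method solves the indifference condition forward in
time and shows that only one initial value yields a probability distribution.
Two basic cases have resisted it. When admission is restricted to slots, more
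arrivals in one slot mean fewer in the next, so the forward solutions are not
ordered. Sakuma, Masuyama and Fukuda (2020) prove existence in this case, give
numerical evidence of uniqueness, and pose its proof as an open problem. When
customers differ, each type has its own indifference condition, and the order in
which the types arrive is not known in advance. This leaves three questions. Is
the equilibrium still unique? Can customers learn it from experience? Can a
manager move it to the social optimum?

We study these questions for a first-come first-served (FCFS) server facing a
random number of customers. The service times and the population size have
arbitrary distributions with finite means. The admission times form an arbitrary
compact set. Each customer minimizes her expected wait plus a privately known
cost of her arrival time. We impose no ordering on these costs, so the model
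allows joint differences in preferred times, in penalties for earliness and
lateness, and in the value of time.

The first contribution is a pair of structural properties of the queue. Let
$w_F(t)$ be the expected wait at time $t$ when the other customers draw their
arrival times from $F$. We prove that
\[
\int (w_G-w_F)\,d(G-F)\ge 0,
\]
with an explicit lower bound, and that $F\mapsto w_F(t)$ is convex. Both proofs
measure time by the cumulative idleness of the server. On that clock, the delay
that two customers impose on each other is the overlap of two intervals, and the
relevant derivatives become integrals of squares.

The second contribution is an affirmative answer to all three questions. The
uniqueness theorem solves the problem of Sakuma et al.\ (2020) as a special
case. To our knowledge, it is also the first uniqueness theorem for
heterogeneous customers who arrive while a stochastic queue is in operation. Our
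analysis of the planner's problem proves the shape of the optimum that Hassin
and Kleiner (2011) found numerically.

Section \ref{sec:lit} reviews earlier work. Section \ref{sec:queue} sets up the
model and establishes monotonicity and convexity. Section \ref{sec:game} applies
them to equilibrium, learning and welfare, and shows by examples that the main
assumptions cannot be dropped. Section \ref{sec:concl} concludes. The proofs are
collected in the Electronic Companion.

\section{Related Literature}\label{sec:lit}

Our work belongs to the literature on the strategic timing of arrivals, surveyed
by Haviv and Ravner (2021). Glazer and Hassin (1983) treat exponential service
and a Poisson population. Hassin and Kleiner (2011) forbid arrivals before the
opening, Haviv (2013) adds tardiness costs, and Sherzer and Kerner (2017) add
earliness costs. The closest uniqueness results concern identical customers in
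continuous time. Juneja and Shimkin (2013) prove existence and uniqueness for
exponential service and linear costs, and they also exclude asymmetric
equilibria. Breinbjerg (2017) proves that there is at most one symmetric
equilibrium for general service times and a class of nonlinear utilities. Sakuma
et al.\ (2020) study the slotted game, and Ravner and Sakuma (2021) study two
groups with different beliefs about the service speed. We do not treat
asymmetric profiles, nonlinear waiting costs or conflicting beliefs. We remove
the restrictions on admission times and on the heterogeneity of schedule costs.

More is known when the queue is a deterministic fluid, as in Vickrey (1969).
Lindsey (2004) and Juneja and Shimkin (2018) obtain uniqueness results for
heterogeneous users. Talak, Manjunath and Proutiere (2017) obtain one for
customers who all arrive before service starts. Monotonicity of the fluid delay
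goes back to Smith and Ghali (1990), and Mounce (2006) uses it to study
day-to-day adjustment. Lamotte and Geroliminis (2021) determine which
preferences keep the fluid game monotone. Vickrey's morning commuters, whose
schedule costs depend on the exit time, fall outside that class, and their
equilibrium can be unstable (Iryo 2019; Bar-Gera, Boyles and Ravner 2026). In a
fluid queue, the server works at full speed whenever the delay is positive. A
stochastic server may be idle although the expected delay is positive, so we
need a different argument.

Lastly, we borrow several standard tools. The step from monotonicity to
uniqueness and stability is familiar from mean field games (Lasry and Lions
2007) and population games (Hofbauer and Sandholm 2009). Differentiating a
queueing functional by inserting customers is the method of light-traffic theory
(Reiman and Simon 1989). The triangular kernel that results is a classical
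positive definite function (P\'olya 1949). Our existence proof follows the idea
of payoff security in Reny (1999). Comparisons of queues with random arrival
rates have used directional convexity and related properties (Rolski 1986;
Meester and Shanthikumar 1993). Directional convexity says that the entries of a
Hessian are nonnegative. The planner's problem requires the Hessian to be
positive semidefinite, which is what we prove.

\section{Waiting Time in the Queue}\label{sec:queue}

This section examines how the expected wait responds to the arrival
distribution. We define the game in Section \ref{sec:model}, analyze a fixed
list of arrivals in Section \ref{sec:path}, and average over lists in Section
\ref{sec:mono}.

\subsection{The Model and the Equilibrium Concept}\label{sec:model}

\subsubsection{Service System}

A single server opens at time $0$ and works until all admitted customers are
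served. Service is FCFS, and simultaneous arrivals are ordered uniformly at
random. Service times are independent copies of a random variable $S>0$ with
mean $m<\infty$. Customers may arrive at any time in a nonempty compact set
$\T\subset\mathbb{R}$, where negative times represent queueing before the
opening. We fix a number $T>\max(\T\cup\{0\})$.

From the viewpoint of a tagged customer, the number of other customers is a
random variable $N$ with $p_n:=\PP(N=n)$ and $0<\E N<\infty$. This includes
fixed and Poisson populations. We put $\kappa:=m\,\E N$. Suppose that the others
draw their arrival times independently from a distribution $F$ on $\T$, which we
identify with its distribution function. We let $w_F(t)$ denote the tagged
customer's expected time from arrival at $t$ to the start of her service.

\subsubsection{Strategy and Cost}

Each customer privately observes a type $\theta$ drawn from a distribution $\pi$
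on a compact metric space $\Theta$. Types, service times and $N$ are mutually
independent. A customer who arrives at $t$ and waits $W$ incurs the cost
$W+h(\theta,t)$, where $h$ is continuous on $\Theta\times\T$. This form covers
linear charges on both the wait and the start of service, because
\[
\alpha W+\beta(t+W)=(\alpha+\beta)\Bigl[W+\frac{\beta t}{\alpha+\beta}\Bigr],
\]
and $\alpha>0$ and $\beta\ge0$ may be part of the type.

Following Milgrom and Weber (1985), a \emph{strategy} is a probability measure
$\sigma$ on $\Theta\times\T$ with first marginal $\pi$. Its second marginal
$F_\sigma$ is its \emph{arrival distribution}. The cost of playing $\sigma$
against $F$ is
\[
C(\sigma,F):=\int[w_F(t)+h(\theta,t)]\,d\sigma .
\]

\textbf{Definition}. A strategy $\sigma$ is an \emph{equilibrium} if
$C(\sigma,F_\sigma)\le C(\sigma',F_\sigma)$ for every strategy $\sigma'$.

\medskip
This is the symmetric Bayesian Nash equilibrium. Indeed, the function
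$v(\theta):=\inf_t[w_F(t)+h(\theta,t)]$ is continuous. By assigning one nearly
optimal time to each cell of a fine finite partition of $\Theta$, we see that
$\inf_{\sigma'}C(\sigma',F)=\int v\,d\pi$. Hence $\sigma$ minimizes $C(\cdot,F)$
if and only if $t$ minimizes $w_F+h(\theta,\cdot)$ for $\sigma$-almost every
$(\theta,t)$.

\emph{Remark}: We always have $t^-\le w_F(t)\le t^-+\kappa$, where
$t^-:=\max\{-t,0\}$. Suppose that the admission set is closed but unbounded, and
that $t^-+h(\theta,t)\to\infty$ uniformly in $\theta$ as $|t|\to\infty$ in that
set. Then all times outside a compact set are strictly dominated, and the
equilibria are those of a compact game. This covers the models of Glazer and
Hassin (1983) and Juneja and Shimkin (2013).

\subsection{Benchmark: A Fixed List of Arrivals}\label{sec:path}

Consider a finite list of customers with arrival times $t_i$ and service times
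$S_i$. Define
\begin{equation}\label{eq:I}
A(x):=\sum_i S_i\one_{\{t_i<x\}},\qquad
I(t):=\max\Bigl\{0,\ \sup_{x\le t}\,[x-A(x)]\Bigr\}.
\end{equation}
We call $I$ the \emph{idle function} of the list, since $I(t)$ is the time that
the server spends idle between the opening and $t$. It is continuous and
piecewise linear with slopes $0$ and $1$. It satisfies $I(t)\le t^+$, with
equality up to the first arrival. We also let
\[
\chi(s,t):=\one_{\{s<t\}}+\tfrac12\one_{\{s=t\}}
\]
denote the probability that an arrival at $s$ is served before an arrival at
$t$.

\begin{lemma}\label{lem:path}
(i) A tagged customer who arrives at $t$ waits for the total service time of all
customers served before her, plus $I(t)-t$.

(ii) Let $I^1$ be the idle function after a customer $(s,S)$ is added to the
list. Then
\begin{equation}\label{eq:first}
\chi(s,t)S+I^1(t)-I(t)=\chi(s,t)\bigl(S-|I(t)-I(s)|\bigr)^+ .
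\end{equation}

(iii) Let $s\le s'$. Let $I^2$ be the idle function after $(s',S')$ is added,
and $I^{12}$ the one after both customers are added. With
$B_v:=\{x:v<I(t)-I(x)\le v+S\}$,
\begin{equation}\label{eq:second}
I^{12}(t)-I^1(t)-I^2(t)+I(t)=\int_0^{S'}\one_{B_v}(s)\one_{B_v}(s')\,dv .
\end{equation}
\end{lemma}

The left side of (\ref{eq:first}) is the expected delay that the added customer
causes at time $t$. Her work is passed on in full while the server is busy, and
it is absorbed only by time that would otherwise be idle. The delay therefore
depends on the distance between $s$ and $t$ on the idle clock.

\subsection{Monotonicity and Convexity}\label{sec:mono}

Let $I$ now be the idle function of the $N$ other customers. Lemma
\ref{lem:path}(i) gives
\begin{equation}\label{eq:w}
w_F(t)=\kappa\bar F(t)+\E_F[I(t)]-t,\qquad
\bar F(t):=\tfrac12[F(t-)+F(t)].
\end{equation}
To state the main estimate, we put
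\[
\gamma:=\E\Bigl[\Bigl(\frac{S}{S+T}\Bigr)^2\Bigr],\qquad
\Psi(x):=\sum_{n\ge1}p_nx^{n+1},\qquad
D(F,G):=\frac{\gamma}{2}\int_0^T\Psi\bigl(|G(z)-F(z)|\bigr)\,dz .
\]
The function $\Psi$ is convex and strictly increasing on $[0,1]$, with
$\Psi(0)=0$. By right-continuity, $D(F,G)=0$ if and only if $F(z)=G(z)$ for all
$z\ge0$.

\begin{theorem}\label{thm:mono}
For all distributions $F$ and $G$ on $\T$,
\[
M(F,G):=\int(w_G-w_F)\,d(G-F)\ \ge\ D(F,G).
\]
\end{theorem}

Of any two customers, one is served first. By (\ref{eq:first}), the expected
delays that they impose on each other add up to $\E(S-|I(t)-I(s)|)^+$. This
kernel is positive semidefinite whatever the other customers do, which gives
$M\ge0$. The stronger bound comes from randomness: with positive probability
nobody else has arrived yet, and then the idle clock shows the true time.

The identity (\ref{eq:second}) has a similar product form, and it yields the
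second property.

\begin{theorem}\label{thm:convex}
For every $t$, the map $F\mapsto w_F(t)$ is convex.
\end{theorem}

\section{Arrival Game}\label{sec:game}

We now let the customers choose. We establish existence and uniqueness (Theorem
\ref{thm:unique}) and then stability (Theorem \ref{thm:stable}). Section
\ref{sec:examples} gives examples, and Section \ref{sec:planner} takes the
viewpoint of a social planner.

\subsection{Existence and Uniqueness of Equilibrium}

The idle clock stands still before the opening, so Theorem \ref{thm:mono} does
not distinguish between early arrival times. The following condition lets us
treat them separately.

\begin{assumption}\label{ass:early}
Either (a) $\T\subset[0,\infty)$, or (b) $\T\cap(-\infty,0]=[a,0]$ for some
$a<0$, and $\partial h/\partial t$ exists and is bounded on $\Theta\times(a,0)$.
\end{assumption}

Cases (a) and (b) are the two usual conventions: early queueing is either
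forbidden or allowed throughout an interval. Neither restricts $\T$ or $h$ after
the opening.

\begin{theorem}\label{thm:unique}
(i) An equilibrium exists, and the arrival distribution functions of all
equilibria coincide on $[0,\infty)$.

(ii) Under Assumption \ref{ass:early}, all equilibria have the same arrival
distribution $F^*$. Hence they have the same expected waiting times and the same
cost for each type.

(iii) Under Assumption \ref{ass:early}, let $\T_k\subset\T$ be finite sets with
$\max_{t\in\T}\operatorname{dist}(t,\T_k)\to0$. Any equilibrium arrival
distributions of the games on $\T_k$ converge weakly to $F^*$.
\end{theorem}

Heterogeneity causes no difficulty because the schedule costs cancel when the
incentive constraints of two equilibria are added. What remains is
$M(F,G)\le0$. The strategy itself need not be unique, since types with the same
preferences can trade places. Part (iii) justifies the use of a slotted model to
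compute a continuous-time equilibrium.

\emph{Remark}: Theorem \ref{thm:mono} also holds when $F$ and $G$ have mass less
than one, the missing mass being the probability of not coming. Suppose that
customers choose among several single-server facilities without early queueing,
and may also stay away. Adding the two incentive constraints shows that the sum
of $M$ over the facilities is nonpositive. Hence any two equilibria have the
same arrival distribution at each facility. Honnappa and Jain (2015) study such
parallel queues in the fluid limit.

\subsection{Stability of Equilibrium}

Suppose that the game is played daily, with strategy $\sigma_k$ and arrival
distribution $F_k$ on day $k$. We say that the sequence has \emph{no regret} if,
for every strategy $\sigma'$,
\[
\limsup_{K\to\infty}\frac1K\sum_{k=1}^K[C(\sigma_k,F_k)-C(\sigma',F_k)]\le0 .
\]

\begin{theorem}\label{thm:stable}
Let $\sigma^*$ be an equilibrium with arrival distribution $F^*$.

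(i) Every strategy $\sigma$ satisfies
$C(\sigma,F_\sigma)-C(\sigma^*,F_\sigma)\ge D(F_\sigma,F^*)$.

(ii) Every sequence with no regret satisfies
\[
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\int_0^T|F_k(z)-F^*(z)|\,dz=0 .
\]
\end{theorem}

Part (i) is a global form of evolutionary stability. If a population's arrival
distribution differs from $F^*$ somewhere on $[0,\infty)$, then $\sigma^*$ does
strictly better than that population does against itself. In part (ii) the
absolute value is inside the average. Thus each day's arrival distribution is
close to $F^*$ on $[0,T]$, apart from a vanishing fraction of days.

Although $w_F$ jumps at the atoms of $F$, the standard exponential weights rule
(Cesa-Bianchi and Lugosi 2006) has no regret. Let $\nu$ be a distribution on
$\T$ with $\nu([t-\varepsilon,t])>0$ for all $t\in\T$ and $\varepsilon>0$. If
$\T$ is finite, the uniform distribution will do. If $\T$ is an interval, we can
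mix the uniform distribution with an atom at the left endpoint.

\begin{proposition}\label{prop:learn}
Suppose that on day $k$ type $\theta$ draws her arrival time from the
distribution proportional to
\[
\exp\Bigl\{-k^{-1/2}\sum_{j<k}[w_{F_j}(t)+h(\theta,t)]\Bigr\}\,\nu(dt).
\]
Then the resulting sequence has no regret.
\end{proposition}

\subsection{Examples}\label{sec:examples}

The game of Sakuma et al.\ (2020) has $\T=\{0,1,\dots,b\}$, $h=0$, positive
integer service times, and a Poisson population with mean $\lambda$. By Theorem
\ref{thm:unique}(ii), its equilibrium arrival distribution is unique, which
answers their question. Since $\Psi(x)\ge\lambda e^{-\lambda}x^2$, Theorem
\ref{thm:stable}(i) also gives an error bound. If no customer can gain more than
$\varepsilon$ by deviating from $F$, then
\[
\sum_{t=0}^{b}[F(t)-F^*(t)]^2\le\frac{2e^{\lambda}}{\gamma\lambda}\,\varepsilon .
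\]

The next three examples mark the limits of Theorem \ref{thm:unique}. Each has
three identical customers and $S=1$.

\textbf{Two servers}: Let $\T=\{0,1/10\}$, $h(0)=1/2$ and $h(1/10)=0$. If all
come late, each pays $1/3$, while a deviator pays $1/2$. If all come early, each
pays $5/6$, while a deviator pays $9/10$. Both profiles are strict equilibria.

\textbf{Convex waiting cost}: Take one server, the same slots, and the cost
$W^2+h$ with $h(0)=9/5$ and $h(1/10)=0$. All coming late is a strict equilibrium
because $5/3<9/5$. So is all coming early, because $5/3+9/5<(19/10)^2$.

\textbf{A slot before the opening}: Take one server, $\T=\{-1,0\}$ and $h=0$, so
that Assumption \ref{ass:early} fails. If the others choose $-1$ with
probability $p$, then $w_F(-1)=w_F(0)=1+p$. Every $p\in[0,1]$ is an equilibrium.

\subsection{Comparison to the Social Optimum}\label{sec:planner}

As in Hassin and Kleiner (2011), consider a planner who prescribes a common
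strategy. She minimizes $J(\sigma):=C(\sigma,F_\sigma)$, the expected cost per
customer in units of waiting time. Unlike the customers, she accounts for the
total delay that an arrival at $s$ imposes on the others. By Lemma
\ref{lem:path}(ii), this externality is
\begin{equation}\label{eq:e}
e_F(s):=\E_F\sum_{i=1}^N\chi(s,t_i)\bigl(S-|I(t_i)-I(s)|\bigr)^+\in[0,\kappa],
\end{equation}
where $I$ is the idle function of the $N$ others and $S$ is an independent
service time.

\begin{theorem}\label{thm:planner}
(i) The function $J$ is convex and attains its minimum. The arrival distribution
functions of all minimizers coincide on $[0,\infty)$.

(ii) A strategy $\sigma$ minimizes $J$ if and only if it is an equilibrium of
the game in which the fixed fee $e_{F_\sigma}(t)$ is added to $h(\theta,t)$.

(iii) Let $\T\subset[0,\infty)$, and let $F^\circ$ be the optimal arrival
distribution. Every equilibrium under the fee $e_{F^\circ}$ minimizes $J$.
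\end{theorem}

The usual Pigouvian argument makes the optimum one of the equilibria.
Monotonicity excludes inefficient ones, and convexity makes the first-order
condition sufficient. The fee does not depend on a customer's type, so the
manager need not observe it.

For exponential service and a Poisson population, Hassin and Kleiner (2011) find
numerically that the optimum has mass points at the opening and the closing and
is continuous in between. The first-order condition lets us prove this in
general.

\begin{proposition}\label{prop:shape}
Let $\T=[0,b]$ with $b>0$, let $h=0$, and let $S$ have no atoms. Then the unique
optimal arrival distribution has atoms at $0$ and at $b$, and no others.
\end{proposition}

In equilibrium, by contrast, there is no atom at $b$, because (\ref{eq:w}) shows
that arriving just before it would be strictly better. The equilibrium of this
model is therefore never optimal.

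\section{Conclusions}\label{sec:concl}

Earlier uniqueness proofs for stochastic arrival games relied on the
indifference equations of particular models. We have shown that uniqueness
follows from a property of the single-server FCFS queue itself: its expected
delay is monotone in the arrival distribution. The property holds with or
without slots, and it is unaffected by differences in schedule costs.

For a manager, each choice of admission times from the opening onward leads to
one predicted arrival pattern, and no-regret learning approaches it. Admission
policies can thus be compared without selecting among equilibria. The best
common strategy solves a convex program and can be implemented by a single fee
schedule.

Our counterexamples for two servers and for convex waiting costs use slots.
Whether heterogeneous customers can produce several equilibria in those models
in continuous time is not resolved here. Nor do we show that learning determines
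the timing of arrivals before the opening.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Bar-Gera H, Boyles SD, Ravner L (2026) Departure time choice with
parametric heterogeneity: Equilibrium and instability. arXiv:2604.13831.
\item Breinbjerg J (2017) Equilibrium arrival times to queues with general
service times and non-linear utility functions. \emph{Eur. J. Oper. Res.} 261.
\item Cesa-Bianchi N, Lugosi G (2006) \emph{Prediction, Learning, and Games}.
Cambridge University Press.
\item Glazer A, Hassin R (1983) ?/M/1: On the equilibrium distribution of
customer arrivals. \emph{Eur. J. Oper. Res.} 13.
\item Hassin R, Kleiner Y (2011) Equilibrium and optimal arrival patterns to a
server with opening and closing times. \emph{IIE Trans.} 43.
\item Haviv M (2013) When to arrive at a queue with tardiness costs?
\emph{Performance Evaluation} 70.
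\item Haviv M, Ravner L (2021) A survey of queueing systems with strategic
timing of arrivals. \emph{Queueing Systems} 99.
\item Hofbauer J, Sandholm WH (2009) Stable games and their dynamics.
\emph{J. Econom. Theory} 144.
\item Honnappa H, Jain R (2015) Strategic arrivals into queueing networks: The
network concert queueing game. \emph{Oper. Res.} 63.
\item Iryo T (2019) Instability of departure time choice problem: A case with
replicator dynamics. \emph{Transportation Res. Part B} 126.
\item Juneja S, Shimkin N (2013) The concert queueing game: Strategic arrivals
with waiting and tardiness costs. \emph{Queueing Systems} 74.
\item Juneja S, Shimkin N (2018) On the computation of dynamic user equilibrium
in the multiclass transient fluid queue. \emph{SIGMETRICS Perform. Eval. Rev.}
45(3).
\item Lamotte R, Geroliminis N (2021) Monotonicity in the trip scheduling
problem. \emph{Transportation Res. Part B} 146.
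\item Lasry JM, Lions PL (2007) Mean field games. \emph{Japanese J. Math.} 2.
\item Lindsey R (2004) Existence, uniqueness, and trip cost function properties
of user equilibrium in the bottleneck model with multiple user classes.
\emph{Transportation Sci.} 38.
\item Meester LE, Shanthikumar JG (1993) Regularity of stochastic processes: A
theory based on directional convexity. \emph{Probab. Engrg. Inform. Sci.} 7.
\item Milgrom PR, Weber RJ (1985) Distributional strategies for games with
incomplete information. \emph{Math. Oper. Res.} 10.
\item Mounce R (2006) Convergence in a continuous dynamic queueing model for
traffic networks. \emph{Transportation Res. Part B} 40.
\item P\'olya G (1949) Remarks on characteristic functions. \emph{Proc. Berkeley
Sympos. Math. Statist. Probab.}
\item Ravner L, Sakuma Y (2021) Strategic arrivals to a queue with service rate
uncertainty. \emph{Queueing Systems} 97.
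\item Reiman MI, Simon B (1989) Open queueing systems in light traffic.
\emph{Math. Oper. Res.} 14.
\item Reny PJ (1999) On the existence of pure and mixed strategy Nash equilibria
in discontinuous games. \emph{Econometrica} 67.
\item Rolski T (1986) Upper bounds for single server queues with doubly
stochastic Poisson arrivals. \emph{Math. Oper. Res.} 11.
\item Sakuma Y, Masuyama H, Fukuda E (2020) A discrete-time single-server
Poisson queueing game: Equilibria simulated by an agent-based model.
\emph{Eur. J. Oper. Res.} 283. arXiv:1906.07326.
\item Sherzer E, Kerner Y (2017) When to arrive at a queue with earliness,
tardiness and waiting costs. \emph{Performance Evaluation} 117.
\item Smith MJ, Ghali MO (1990) Dynamic traffic assignment and dynamic traffic
control. \emph{Proc. 11th Internat. Sympos. Transportation and Traffic Theory}.
\item Talak R, Manjunath D, Proutiere A (2017) Strategic arrivals to queues
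offering priority service. arXiv:1704.05986.
\item Vickrey WS (1969) Congestion theory and transport investment.
\emph{Amer. Econom. Rev.} 59.
\end{list}}

\newpage
\appendix
\section*{\LARGE Electronic Companion}
\section{Mathematical Proofs}

\textbf{Proof of Lemma \ref{lem:path}}: (i) Number the customers, including the
tagged one, in order of service. Their starting times satisfy $\tau_1=t_1^+$ and
$\tau_j=\max\{t_j,\tau_{j-1}+S_{j-1}\}$. By induction,
\[
\tau_j-\sum_{l<j}S_l
=\max\Bigl\{0,\ \max_{i\le j}\Bigl(t_i-\sum_{l<i}S_l\Bigr)\Bigr\}.
\]
Let $j$ be the tagged customer. Among customers with the same arrival time, the
first has the largest term on the right, and that term is $t_i-A(t_i)$. The
function $x-A(x)$ is left-continuous and increases between arrivals. Its
supremum over $x\le t$ is therefore attained at $t$ or at an earlier arrival
time. So the right side equals $I(t)$, and (i) follows because the wait is
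$\tau_j-t$.

(ii) Adding $(s,S)$ lowers $x-A(x)$ by $S$ for $x>s$ and leaves it unchanged for
$x\le s$. Hence
\begin{equation}\label{eq:add}
I^1(t)=I(t)\quad\text{for }t\le s,\qquad
I^1(t)=\max\{I(s),\,I(t)-S\}\quad\text{for }t\ge s .
\end{equation}
For $t>s$, this gives $S+I^1(t)-I(t)=(S-[I(t)-I(s)])^+$. Both sides of
(\ref{eq:first}) equal $S/2$ for $t=s$, and both vanish for $t<s$.

(iii) If $t\le s'$, the left side of (\ref{eq:second}) vanishes by
(\ref{eq:add}), and the right side vanishes because $s'\notin B_v$ for $v\ge0$.
Let $t>s'$, and put $x:=I(t)-I(s)$ and $y:=I(t)-I(s')$, so that $x\ge y\ge0$. By
(\ref{eq:add}),
\[
y':=I^1(t)-I^1(s')=(x-S)^+-(x-y-S)^+=\min\{y,(x-S)^+\}.
\]
Applying (\ref{eq:add}) to the customer $(s',S')$ gives
$I^2(t)-I(t)=-\min\{y,S'\}$ and $I^{12}(t)-I^1(t)=-\min\{y',S'\}$. The left side
of (\ref{eq:second}) is thus
\[
\min\{y,S'\}-\min\{y',S'\}=\int_0^{S'}\one_{\{x-S\le v<y\}}\,dv .
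\]
Since $y\le x$, the condition $x-S\le v<y$ holds exactly when both $x$ and $y$
lie in $(v,v+S]$. \eproof

\textbf{Proof of Theorem \ref{thm:mono}}: Let $w^n_F$ be the expected wait given
$N=n$, and let $M^n$ be the corresponding value of $M$. Then
$w_F=\sum_np_nw_F^n$ and $M=\sum_np_nM^n$. The series converge absolutely
because $0\le w^n_F(t)\le t^-+nm$. As $M^0=0$, we fix $n\ge1$. We first write
$M^n$ as an integral of squares and then bound it from below.

(i) Put $\Delta:=G-F$, viewed as a signed measure, and $F_u:=F+u\Delta$ for
$u\in[0,1]$. Let $\E_u^{j}$ denote expectation when $I$ is the idle function of
$j$ customers with independent arrival times drawn from $F_u$, and $S$ and $S'$
are further independent service times. As in (\ref{eq:w}),
\begin{equation}\label{eq:wn}
w^n_{F_u}(t)=nm\int\chi(s,t)\,F_u(ds)+\E^n_u[I(t)]-t .
\end{equation}
The middle term is the integral of a bounded symmetric function against the
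$n$-fold product of $F_u$. It is therefore a polynomial in $u$, with derivative
$n\int\E_u^{n-1}[I^1(t)]\,\Delta(ds)$, where $I^1$ includes the added customer
$(s,S)$. Since $\Delta$ has total mass zero, we may replace $I^1(t)$ by
$I^1(t)-I(t)$. Then (\ref{eq:first}) yields
\begin{equation}\label{eq:deriv}
\frac{d}{du}w^n_{F_u}(t)
=n\,\E_u^{n-1}\int\chi(s,t)\bigl(S-|I(t)-I(s)|\bigr)^+\Delta(ds).
\end{equation}
The integrand lies between $0$ and $S$. This bounds the derivative by $2nm$ in
absolute value and justifies Fubini's theorem below.

We integrate (\ref{eq:deriv}) against $\Delta(dt)$ and over $u$. Because
$\chi(s,t)+\chi(t,s)=1$, symmetry lets us replace $\chi$ by $1/2$. Moreover,
\[
(S-|x-y|)^+=\int_{\mathbb{R}}\one_{\{z-S<x\le z\}}\one_{\{z-S<y\le z\}}\,dz .
\]
Consequently,
\begin{equation}\label{eq:squares}
M^n=\frac n2\int_0^1\E_u^{n-1}\int_{\mathbb{R}}
\bigl[\Delta(\{t:z-S<I(t)\le z\})\bigr]^2dz\,du .
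\end{equation}

(ii) Let $\delta(z):=G(z)-F(z)$ for $z\ge0$ and $\delta(z):=0$ for $z<0$. Fix
$z\ge0$, and consider the event that none of the $n-1$ customers arrives by time
$z$. It has probability $(1-F_u(z))^{n-1}$ and is independent of $S$. On this
event, $I(t)=t^+$ for $t\le z$ and $I(t)>z$ for $t>z$. The set in
(\ref{eq:squares}) is then $(z-S,z]$ if $z\ge S$ and $(-\infty,z]$ if $z<S$. In
both cases its $\Delta$-measure is $\delta(z)-\delta(z-S)$. Furthermore, with
$\rho(z):=\max\{1-F(z),1-G(z)\}$ and the convention $0^0=1$,
\[
\int_0^1n(1-F_u(z))^{n-1}du=\sum_{j=0}^{n-1}(1-F(z))^j(1-G(z))^{n-1-j}
\ge\rho(z)^{n-1}.
\]
Discarding all other contributions to (\ref{eq:squares}), we obtain
\begin{equation}\label{eq:q}
M^n\ge\frac12\,\E\int_0^\infty q(z)\,dz,\qquad
q(z):=\rho(z)^{n-1}[\delta(z)-\delta(z-S)]^2 .
\end{equation}

(iii) Fix $S$, and let $K:=1+\lfloor T/S\rfloor\le(S+T)/S$. For $z\in[0,T]$, we
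have the telescoping sum
\[
\delta(z)=\sum_{0\le j\le z/S}[\delta(z-jS)-\delta(z-(j+1)S)],
\]
which has at most $K$ terms. The function $\rho$ is nonincreasing, and
$|\delta|\le\rho$. By the Cauchy--Schwarz inequality,
\[
|\delta(z)|^{n+1}\le\rho(z)^{n-1}\delta(z)^2\le K\sum_{0\le j\le z/S}q(z-jS).
\]
Integration gives $\int_0^T|\delta|^{n+1}dz\le K^2\int_0^\infty q\,dz$. By
(\ref{eq:q}), it follows that $M^n\ge(\gamma/2)\int_0^T|\delta|^{n+1}dz$.
Multiplying by $p_n$ and summing proves the theorem.

If $F$ or $G$ has mass less than one, we place the missing mass on an extra
point that represents absence. An absent customer does not change $I$, so
(\ref{eq:deriv}) holds with the integral taken over $\T$. The rest of the proof
is unchanged. \eproof

\textbf{Proof of Theorem \ref{thm:convex}}: It suffices to show that
(\ref{eq:wn}) is convex in $u$. It is affine for $n\le1$. For $n\ge2$, we
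differentiate the product measure twice. Terms that do not depend on both $s$
and $s'$ integrate to zero, so
\[
\frac{d^2}{du^2}w^n_{F_u}(t)=n(n-1)\iint
\E_u^{n-2}\bigl[I^{12}(t)-I^1(t)-I^2(t)+I(t)\bigr]\,\Delta(ds)\Delta(ds').
\]
For $s\le s'$, the integrand equals
$\E_u^{n-2}\int_0^{S'}\one_{B_v}(s)\one_{B_v}(s')\,dv$ by (\ref{eq:second}).
This expression is symmetric in $(s,s')$. So is the integrand, since $S$ and
$S'$ are exchangeable. The two therefore agree for all $(s,s')$, and
\[
\frac{d^2}{du^2}w^n_{F_u}(t)
=n(n-1)\,\E_u^{n-2}\int_0^{S'}[\Delta(B_v)]^2\,dv\ge0 .
\]
\eproof

\textbf{Proof of Theorem \ref{thm:unique}}: The function $w_F(t)$ is not jointly
continuous, so we begin with a substitute for continuity.

\begin{lemma}\label{lem:cont}
Let $F_k\to F$ weakly. (i) If $t_k\to t$ and $t$ is not an atom of $F$, then
$w_{F_k}(t_k)\to w_F(t)$. (ii) For every continuous $f$, we have
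$\int fw_{F_k}\,dF_k\to\int fw_F\,dF$.
\end{lemma}

\textbf{Proof of Lemma \ref{lem:cont}}: By (\ref{eq:I}), moving $t$ and all the
arrival times by at most $\varepsilon$ changes $I(t)$ by at most $\varepsilon$.
Also $0\le I\le T$ on $\T$. Conditioning on $N$ and the service times shows that
$\E_{F_k}[I(t)]\to\E_F[I(t)]$ for each $t$. The convergence is uniform on $\T$
because these functions are $1$-Lipschitz. It remains to treat the term $\bar F$
in (\ref{eq:w}). Part (i) holds because $\bar F_k(t_k)\to F(t)$ at a continuity
point $t$ of $F$. Part (ii) holds because $\bar F\,dF=\frac12d(F^2)$, and the
distribution functions $F_k^2$ converge weakly to $F^2$. \hfill$\square$

\medskip
(i) The set of strategies is convex and weakly compact. If $\T$ is finite,
$C(\sigma,F)$ is jointly continuous and affine in $\sigma$. The correspondence
that maps $F$ to $\{F_\sigma:\sigma\text{ minimizes }C(\cdot,F)\}$ then has
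nonempty convex values and a closed graph. Kakutani's theorem gives an
equilibrium.

For general $\T$, take finite sets $\T_k$ as in part (iii), and equilibria
$\sigma_k$ on them with arrival distributions $F_k$. Pass to any subsequence
along which $\sigma_k$ converges weakly to some $\sigma$, and let $F:=F_\sigma$.
Put
\[
c_k:=w_{F_k}+h,\qquad c:=w_F+h,\qquad
v_k(\theta):=\min_{t\in\T_k}c_k(\theta,t).
\]
We claim that $\limsup_kv_k(\theta)\le c(\theta,t)$ for all
$(\theta,t)\in\Theta\times\T$. If $t$ is not an atom of $F$, apply Lemma
\ref{lem:cont}(i) to points $t_k\in\T_k$ with $t_k\to t$. If $t$ is an atom,
take a continuous $f$ with $0\le f\le1$ and $f(t)=1$. By Lemma
\ref{lem:cont}(ii),
\[
v_k(\theta)\le\frac{\int f\,c_k(\theta,\cdot)\,dF_k}{\int f\,dF_k}
\longrightarrow\frac{\int f\,c(\theta,\cdot)\,dF}{\int f\,dF}.
\]
Letting $f$ decrease to $\one_{\{t\}}$ proves the claim. The functions $v_k$ are
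uniformly bounded. For any strategy $\sigma'$, Lemma \ref{lem:cont}(ii) with
$f=1$ and Fatou's lemma now give
\[
C(\sigma,F)=\lim_kC(\sigma_k,F_k)=\lim_k\int v_k(\theta)\,d\sigma'
\le C(\sigma',F).
\]
Thus $\sigma$ is an equilibrium.

Next, let $\sigma$ and $\sigma'$ be equilibria with arrival distributions $F$
and $G$. The terms in $h$ cancel in the identity
\begin{equation}\label{eq:cross}
[C(\sigma',F)-C(\sigma,F)]+[C(\sigma,G)-C(\sigma',G)]=-M(F,G).
\end{equation}
Both brackets are nonnegative. By Theorem \ref{thm:mono}, both vanish and
$D(F,G)=0$. Hence $F=G$ on $[0,\infty)$. This paragraph needs only that $h$ is
bounded and measurable.

(ii) In case (a) there is nothing more to prove, so consider case (b). Since
both brackets in (\ref{eq:cross}) vanish, each of $\sigma$ and $\sigma'$ is a
best response to each of $F$ and $G$. Thus, for $(\sigma+\sigma')$-almost every
$(\theta,t)$, the time $t$ minimizes both $w_F+h(\theta,\cdot)$ and
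$w_G+h(\theta,\cdot)$. By inner regularity, a countable union of compact sets of
such pairs has full measure. Its projection $E\subset\T$ is a Borel set that
carries both $F$ and $G$.

On $[a,0]$, we have $w_F(t)=\kappa\bar F(t)-t$. Let $L$ bound
$|\partial h/\partial t|$ on $\Theta\times(a,0)$. For $t\in E$ and $a<s<t\le0$,
optimality of $t$ gives
\begin{equation}\label{eq:lip}
\kappa[\bar F(t)-\bar F(s)]\le(1+L)(t-s).
\end{equation}
Letting $s\uparrow t$ shows that $t$ is not an atom. All atoms lie in $E$, so
the restriction of $F$ to $[a,0]$ is continuous, and $\bar F=F$ on $(a,0]$. For
$a<s<x\le0$, the increment $F(x)-F(s)$ is either zero or the supremum of
$F(t)-F(s)$ over $t\in E\cap(s,x]$. By (\ref{eq:lip}), $F$ is Lipschitz on
$[a,0]$. The same holds for $G$.

Take $t\in E\cap(a,0)$ at which $F$ and $G$ are differentiable, and a type
$\theta$ for which $t$ minimizes both costs. The two first-order conditions give
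\[
\kappa F'(t)=1-\frac{\partial h}{\partial t}(\theta,t)=\kappa G'(t).
\]
Almost everywhere outside $E$, both derivatives vanish. Hence $F-G$ is constant
on $[a,0]$. It vanishes at $0$ by (i), so $F=G$.

(iii) The proof of (i) shows that every weak limit point of the equilibria on
$\T_k$ is an equilibrium on $\T$. By (ii), its arrival distribution is $F^*$.
Compactness gives convergence of the whole sequence of arrival distributions.
\eproof

\textbf{Proof of Theorem \ref{thm:stable}}: (i) The identity (\ref{eq:cross})
holds for any two strategies. It gives
\[
C(\sigma,F_\sigma)-C(\sigma^*,F_\sigma)
=M(F_\sigma,F^*)+[C(\sigma,F^*)-C(\sigma^*,F^*)].
\]
The bracket is nonnegative, and Theorem \ref{thm:mono} applies to the first
term.

(ii) Take $\sigma'=\sigma^*$ in the definition of no regret. By (i),
$K^{-1}\sum_{k\le K}D(F_k,F^*)\to0$. By Jensen's inequality,
\[
\frac1K\sum_{k\le K}D(F_k,F^*)\ge\frac{\gamma T}{2}\,
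\Psi\Bigl(\frac1{KT}\sum_{k\le K}\int_0^T|F_k-F^*|\,dz\Bigr).
\]
Since $\Psi$ is strictly increasing and $\Psi(0)=0$, its argument tends to zero.
\eproof

\textbf{Proof of Proposition \ref{prop:learn}}: All the costs
$c_k:=w_{F_k}+h$ take values in one bounded interval, of length $R$ say. Fix
$\theta$, and let $\ell_k(\theta)$ be this type's expected cost on day $k$. Put
\[
\eta_k:=k^{-1/2},\qquad Y_k:=\sum_{j\le k}c_j(\theta,\cdot),\qquad
\Phi_k(\eta):=-\frac1\eta\log\int e^{-\eta Y_k}d\nu .
\]
Hoeffding's lemma states that $\log\E e^{-\eta X}\le-\eta\E X+\eta^2R^2/8$ if
$X$ lies in an interval of length $R$. Hence
\[
\ell_k(\theta)\le\Phi_k(\eta_k)-\Phi_{k-1}(\eta_k)+\eta_kR^2/8 .
\]
By Jensen's inequality, $\Phi_k(\eta)$ is nonincreasing in $\eta$. Since
$\eta_k$ decreases and $\Phi_0=0$, summation gives
$\sum_{k\le K}\ell_k(\theta)\le\Phi_K(\eta_K)+R^2\sqrt K/4$.

By (\ref{eq:w}), $w_F(t)+t$ is nondecreasing in $t$. Let $\omega$ be a modulus
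of continuity of $h$, and fix $t\in\T$. Then
$c_k(\theta,s)\le c_k(\theta,t)+\varepsilon+\omega(\varepsilon)$ for
$s\in\T\cap[t-\varepsilon,t]$. Restricting the integral in $\Phi_K$ to this set,
we find
\[
\Phi_K(\eta_K)\le Y_K(t)+K[\varepsilon+\omega(\varepsilon)]
-\sqrt K\log\nu([t-\varepsilon,t]).
\]
As $\varepsilon$ is arbitrary,
$\limsup_KK^{-1}\sum_{k\le K}[\ell_k(\theta)-c_k(\theta,t)]\le0$ for every
$(\theta,t)$. These averages are bounded by $R$. Integrating against $\sigma'$
and applying Fatou's lemma completes the proof. \eproof

\textbf{Proof of Theorem \ref{thm:planner}}: By Lemma \ref{lem:cont}(ii), $J$ is
weakly continuous, so it attains its minimum. Take strategies $\sigma$ and
$\sigma'$ with arrival distributions $F$ and $G$, and define $\Delta$ and $F_u$
as before. Let $\dot w(t)$ be the derivative of $w_{F_u}(t)$ at $u=0$. The bound
$2nm$ on (\ref{eq:deriv}) permits termwise differentiation in $n$.

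Removing customer $i$ from a list does not change $I$ on $(-\infty,t_i]$. We may
therefore rewrite (\ref{eq:e}) as
\[
e_F(s)=\sum_{n\ge1}np_n\,\E_0^{n-1}\int\chi(s,t)
\bigl(S-|I(t)-I(s)|\bigr)^+F(dt).
\]
By (\ref{eq:deriv}), $\int\dot w\,dF=\int e_F\,d\Delta$. The derivative of $J$
at $\sigma$ in the direction $\sigma'-\sigma$ is thus
\[
\Lambda(\sigma,\sigma'):=\int(w_F+h+e_F)\,d(\sigma'-\sigma).
\]
Direct expansion shows that
\[
J(\sigma')-J(\sigma)
=\int(w_F+h)\,d(\sigma'-\sigma)+\int(w_G-w_F)\,dF+M(F,G).
\]
Theorem \ref{thm:convex} gives $w_G-w_F\ge\dot w$. With Theorem \ref{thm:mono},
we obtain
\begin{equation}\label{eq:grad}
J(\sigma')\ge J(\sigma)+\Lambda(\sigma,\sigma')+D(F,G).
\end{equation}

(i) By (\ref{eq:grad}), $J$ has a supporting affine function at every point, so
it is convex. If $\sigma$ is a minimizer, then $\Lambda(\sigma,\sigma')\ge0$ for
all $\sigma'$. If $\sigma'$ is also a minimizer, (\ref{eq:grad}) forces
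$D(F,G)=0$.

(ii) The condition $\Lambda(\sigma,\cdot)\ge0$ is necessary for optimality, and
by (\ref{eq:grad}) it is sufficient. It is also the definition of equilibrium
under the fee $e_F$.

(iii) By (ii), a minimizer is an equilibrium under the fee $e_{F^\circ}$. Let
$\sigma'$ be any equilibrium under that fee. The argument following
(\ref{eq:cross}) applies to the bounded measurable cost $h+e_{F^\circ}$, so
$F_{\sigma'}=F^\circ$. By (ii) again, $\sigma'$ minimizes $J$. \eproof

\textbf{Proof of Proposition \ref{prop:shape}}: Let $F$ be optimal, and put
$H:=w_F+e_F$. By Theorem \ref{thm:planner}(ii), $F$ is carried by the minimizers
of $H$ on $[0,b]$. Put $g(x):=\E(S-x)^+$ and $Q(x):=\PP(S>x)=-g'(x)$. Since
$g(0)=m$, equations (\ref{eq:w}) and (\ref{eq:e}) give
\[
H(s)=\E_F\Bigl[I(s)+\sum_{i=1}^Ng\bigl((I(t_i)-I(s))^+\bigr)\Bigr]-s .
\]
The expression in brackets is $(1+N)$-Lipschitz in $s$. Hence $H$ is continuous,
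every point of the support of $F$ minimizes $H$, and one-sided derivatives may
be taken inside the expectation.

Let $I'_\pm(s)\in\{0,1\}$ be the one-sided slopes of $I$. If $I'_+(s)=1$, nobody
arrives at $s$, and $I(t_i)>I(s)$ exactly when $t_i>s$. If $I'_-(s)=1$, then
$I(t_i)\ge I(s)$ exactly when $t_i\ge s$. Therefore
\begin{equation}\label{eq:H}
H'_\pm(s)=\E_F[I'_\pm(s)Z(s)]-1,\qquad
Z(s):=1+\sum_{i:\,t_i\ge s}Q\bigl(I(t_i)-I(s)\bigr).
\end{equation}
Choose $\varepsilon>0$ with $Q(\varepsilon)>0$.

(i) Suppose that $s\in(0,b)$ is an atom. The event $I'_-(s)<I'_+(s)$ requires a
service to end exactly at $s$. It has probability zero, since a service time has
no atoms and is independent of its starting time. With positive probability,
$N\ge1$ and all $N$ customers arrive at $s$, in which case $I'_-(s)>I'_+(s)$. By
(\ref{eq:H}), $H'_-(s)>H'_+(s)$. This is impossible at an interior minimizer.

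(ii) Let $l$ be the smallest point of the support. With positive probability
some customer arrives in $[l,l+\varepsilon]$, so $\E_FZ(l)>1$. If $l>0$, then
$I'_-(l)=1$ almost surely, and $H'_-(l)>0$ contradicts minimality. Thus $l=0$.
If $0$ were not an atom, we would have $I'_+(0)=1$ almost surely and
$H'_+(0)>0$. But minimizers would then accumulate at $0$, forcing $H'_+(0)=0$.
So $0$ is an atom.

(iii) Let $r$ be the largest point of the support. With positive probability a
customer arrives in $[r-\varepsilon,r]$ with a service time greater than
$\varepsilon$, and then $I'_+(r)=0$. Almost surely, $Z(r)=1$ whenever
$I'_+(r)=1$. Hence $H'_+(r)<0$, which forces $r=b$. If $b$ were not an atom, we
would have $Z(b)=1$ almost surely, and the same event would give $H'_-(b)<0$.
But minimizers would then accumulate at $b$, forcing $H'_-(b)=0$. So $b$ is an
atom. \eproof

\end{document}
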